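\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\Gpd}{\mathbf{Gpd}}
\newcommand{\Kan}{\mathbf{Kan}}
\newcommand{\PAsm}{\mathbf{PAsm}}
\newcommand{\PGAsm}{\mathbf{PGAsm}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\rz}[1]{\lVert #1\rVert}
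\newcommand{\epi}{\twoheadrightarrow}

\title{Homotopical Realizability:\\ Impredicativity, Univalence and Exact Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Speight showed that partitioned groupoidal assemblies, whose realizers carry paths, model 1-truncated intensional type theory with an impredicative universe but without function extensionality. He assumed a filling condition on squares of realizers. We remove both this assumption and the truncation, so that realizers may form arbitrary homotopy types. We then embed his model, over any untyped realizer category, in one that has function extensionality and impredicative univalent universes of $n$-types satisfying propositional resizing. These universes meet his model only in 0-types, and we prove this unavoidable: a functor to a locally small model of function extensionality can make an assembly small only by annihilating its homotopy groups. Finally, we answer his question about the exact completion. It is never an elementary $(2,1)$-topos, but it becomes one once the size of automorphism groups is bounded, and for large enough bounds this topos still contains every partitioned groupoidal assembly.
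\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

Realizability makes precise the BHK reading of a proof as a piece of evidence. In homotopy type theory, evidence for an identification ought to be a path. This led \citet{speight24} to let realizers be the points and paths of a groupoid. His realizers come from a \emph{realizer category} $(\R,\mathbb{I})$, a cartesian closed category with an internal cogroupoid, which provides a fundamental groupoid functor $\Pi:\R\to\Gpd$. A \emph{partitioned groupoidal assembly} is a groupoid $X$ with a functor $X\to\Pi A$.

His main theorem assumes that commutative squares of homotopies in $\R$ have unique fillers (in his notation, that $\partial_\R$ is an isomorphism). It says that the category $\PGAsm(\R,\mathbb{I})$ of these assemblies is a path category with weak $\Pi$-types. If $\R$ is \emph{untyped}, that is, has a universal object $U$, then the modest fibrations moreover form an impredicative universe of 1-types. Function extensionality is absent.

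In his Section 5, Speight asks for a version with weak $\infty$-groupoids. He also asks whether the exact completion of his model is an elementary $(2,1)$-topos, and whether such completions have impredicative univalent universes and propositional resizing. \citet[Section 7.1]{cavallo26} ask whether a universe in the model itself satisfies some form of univalence.

\begin{quote}
Our aim is to free Speight's theorem from its hypothesis and its restriction on dimension, and to determine how far function extensionality and univalence can be added to it.
\end{quote}

We work over \emph{homotopy realizer categories}, whose realizers form either groupoids or Kan complexes (Definition \ref{def:hrc}). Every realizer category in Speight's sense is one, and our category $\PAsm(\R)$ is then his $\PGAsm(\R,\mathbb{I})$. We write $\cP$ for the associated $\infty$-category, and $\cP_\kappa$ for its full subcategory of assemblies whose groups $\pi_n$, $n\geq1$, have fewer than $\kappa$ elements.

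\begin{mainthm}\label{thm:A}
For every homotopy realizer category $\R$, $\PAsm(\R)$ is a path category with weak $\Pi$-types. If $\R$ is untyped, the modest fibrations form an impredicative universe. Every homotopy type underlies a modest assembly over some untyped $\R$.
\end{mainthm}

\begin{mainthm}\label{thm:B}
Let $\R$ be untyped and let $\kappa$ be a sufficiently large regular cardinal. There are a locally small, locally cartesian closed $\infty$-category $\cE_\kappa$ with a subobject classifier, and a functor $N:\cP\to\cE_\kappa$ preserving finite limits. The functor is fully faithful on $\cP_\kappa$, and on all of $\cP$ in the groupoidal case. For each $n\geq-1$, $\cE_\kappa$ has an impredicative univalent universe $\cD_n$ of $n$-types, which is closed under $\Sigma$-types and identity types and contains all propositions. If $\Pi U$ is not contractible and $n\geq0$, then $\cD_n$ contains a type that is not an $(n-1)$-type.
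\end{mainthm}

\begin{mainthm}\label{thm:C}
In the groupoidal case, the $(2,1)$-exact completion of $\cP$ never has a subobject classifier. For $\R$ and $\kappa$ as in Theorem \ref{thm:B}, that of $\cP_\kappa$ is an elementary $(2,1)$-topos containing $\cP$ as a full subcategory. If $\Pi U$ is not contractible, it is not a Grothendieck $(2,1)$-topos.
\end{mainthm}

One would like to merge Theorems \ref{thm:A} and \ref{thm:B}, and have function extensionality together with an impredicative universe containing all modest assemblies. This is impossible as soon as the realizers have a non-trivial homotopy group.

\begin{mainthm}\label{thm:D}
Let $j$ be any functor from $\cP$ to a locally small cartesian closed $\infty$-category. If $jY$ belongs to an impredicative universe, then $j$ annihilates $\pi_nY$ for all $n\geq1$. In $\cP$ itself, an impredicative universe closed under identity types contains only 0-types, and a univalent one closed under products contains only propositions.
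\end{mainthm}

In fact, every assembly that lies in some impredicative universe of $\cE_\kappa$ already lies in $\cD_0$ (Corollary \ref{cor:optimal}).

\subsection{Outline}

Section \ref{sec:realizers} introduces homotopy realizer categories. Section \ref{sec:assemblies} builds the path category and its dependent products. Section \ref{sec:modest} treats modest fibrations, completing the proof of Theorem \ref{thm:A}, and then proves Theorem \ref{thm:D}. Section \ref{sec:completion} proves Theorems \ref{thm:B} and \ref{thm:C}. Section \ref{sec:outlook} records what is left open.

\subsection{Related work}

When realizers form a set, impredicative univalent universes are known from \citet{uemura18} and \citet{vandenberg20}; see also \citet{agwu25}. \citet{awodey25} propose coherent presheaves of groupoids on ordinary partitioned assemblies as an effective 2-topos. \citet{anel25} announce a higher effective topos with impredicative universes of discrete $n$-types. \citet{maruyama26a,maruyama26b} gives general criteria for a higher exact completion to have dependent products and univalent universes, and verifies them for 1-categories of assemblies.

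We take the notion of coherent presheaf from Awodey and Emmenegger, and the idea of the universes $\cD_n$ from Anel, Awodey and Barton. Discrete objects go back to \citet{hyland90}. Lemmas \ref{lem:pi} and \ref{lem:classifier} are versions of results of Maruyama, whose 1-categorical ancestors are due to \citet{carboni00} and \citet{menni03}. We prove them because our site is not a 1-category. This difference matters: our completions are not generated by 0-types, and the subobject classifier, which exists in the set-based case, can fail to exist.

Theorem \ref{thm:representation} splits idempotents by a sequential limit, as in \citet{shulman16}. The counting behind Theorem \ref{thm:D} adapts Freyd's argument that small complete categories are preorders, and Theorem \ref{thm:noomega} is in the spirit of \citet{freyd70}. Kan complexes have been studied as models of the untyped $\lambda$-calculus by \citet{martinez23}.

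\section{From realizer categories to homotopy realizer categories}\label{sec:realizers}

\subsection{Spaces}

We work in ZFC with Grothendieck universes. We fix one and call its elements small. Sets, cardinals and spaces are small unless we say otherwise.

Throughout, $\Sp$ is either $\Gpd$ or the category $\Kan$ of Kan complexes, and its objects are called \emph{spaces}. Fibrations are isofibrations or Kan fibrations, and homotopies are natural isomorphisms or simplicial homotopies. We write $\simeq_Y$ for fibrewise homotopy over $Y$. The following facts are standard in both cases.
\begin{itemize}
\item Every map factors as a homotopy equivalence followed by a fibration, and homotopies lift along fibrations.
\item A map between fibrations over $Y$ that is a homotopy equivalence is a fibrewise homotopy equivalence.
\item For fibrations $X\to Y$ and $F:Y\to Z$ there is a fibration $F_*X\to Z$ such that maps $V\to F_*X$ over $Z$ correspond bijectively to maps $V\times_ZY\to X$ over $Y$.
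\end{itemize}
Fibrations model type theory with $\Sigma$-, $\Pi$- and identity types and function extensionality \citep{hofmann98,kapulkin21}, and we use this notation to describe spaces.

\subsection{Homotopy realizer categories}

A \emph{weak exponential} of $A$ by $B$ is a map $\ev:W\times B\to A$ such that every $e:C\times B\to A$ equals $\ev\circ(\hat e\times B)$ for some $\hat e:C\to W$.

\begin{defn}\label{def:hrc}
A homotopy realizer category is a category $\R$ with finite products and weak exponentials, together with a functor $\Pi:\R\to\mathrm{Ho}(\Sp)$ that preserves finite products and for which each $\R(1,A)\to\pi_0\Pi A$ is surjective. It is untyped if it has an object $U$ and, for each $A$, maps $s_A:A\to U$ and $r_A:U\to A$ with $\Pi(r_As_A)=\id$.
\end{defn}

We write $\Pi e$ also for a chosen map in that homotopy class, and we suppress the equivalences $\Pi(A\times B)\simeq\Pi A\times\Pi B$. For a weak exponential we write $w\cdot b$ for $\Pi(\ev)(w,b)$.

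\begin{example}
Every realizer category $(\R,\mathbb{I})$ in Speight's sense is a homotopy realizer category with $\Sp=\Gpd$. Indeed, the objects and arrows of $\Pi A$ are the maps $1\to A$ and $\mathbb{I}_1\to A$, so $\Pi$ preserves products and the surjectivity condition holds. As $\Pi$ sends homotopies to natural isomorphisms, his untyped realizer categories are untyped in our sense. No condition on $\partial_\R$ is involved.
\end{example}

\begin{example}
Compactly generated spaces, with the singular complex functor, form a homotopy realizer category with $\Sp=\Kan$. Paths of realizers are then maps out of $[0,1]$, with no quotient taken.
\end{example}

\begin{example}\label{eg:cl}
Let $K$ be a Kan complex. Let $\mathrm{CL}(K)_n$ be the free combinatory algebra on the set $K_n$, which consists of the terms of combinatory logic with variables in $K_n$, modulo weak equality. Then $\mathrm{CL}(K)$ is a simplicial combinatory algebra. By the Church--Rosser theorem, a term equals a variable only if it reduces to it. Whether a term reduces to a variable is unaffected by renaming or identifying variables. Hence $K$ is a union of components of $\mathrm{CL}(K)$.

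Since $\mathrm{Ex}^\infty$ preserves finite products, $U=\mathrm{Ex}^\infty\mathrm{CL}(K)$ is a combinatory algebra in $\Kan$. Let $\R$ consist of the powers $U^n$ and the tuples of polynomial maps with vertices of $U$ as coefficients, and let $\Pi$ be the evident functor. By combinatory completeness, $U^m$ is a weak exponential of $U^m$ by $U^n$, and each $U^n$ is a retract of $U$. So $\R$ is untyped, and $K$ is equivalent to a union of components of $\Pi U$. If $K$ is the nerve of a groupoid, we may use the fundamental groupoid in place of $\mathrm{Ex}^\infty$ to get an example with $\Sp=\Gpd$.
\end{example}

\section{Categories of partitioned assemblies}\label{sec:assemblies}

Fix a homotopy realizer category $\R$.

\begin{defn}
A (partitioned) assembly is a space $X$ with a realizer type $A\in\R$ and a map $\rz{-}_X:X\to\Pi A$. A morphism $(X,A)\to(Y,B)$ is a map $F:X\to Y$ such that $\rz{F-}_Y\simeq\Pi e\circ\rz{-}_X$ for some $e:A\to B$, which is said to realize $F$. These form the category $\PAsm(\R)$.
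\end{defn}

Products are given by pairing realizers. For $A\in\R$ we write $\mathbf{A}$ for the assembly $(\Pi A,A,\id)$. For a space $K$ we write $\nabla K$ for $K$ with realizer type $1$, and we call an assembly \emph{uniform} if it is isomorphic to some $\nabla K$. Three observations will be used constantly.
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item A map homotopic to a morphism is a morphism.
\item Let $f:K\to X$ be a map from a space to an assembly, and give $K$ the \emph{induced} realizer $\rz{f-}_X$. A map $g:V\to K$ is a morphism if and only if $fg$ is.
\item Constant maps and maps into $\nabla K$ are morphisms. An assembly whose realizer is homotopic to a constant is uniform.
\end{enumerate}

\subsection{As path categories}

Recall that a \emph{path category} \citep{vandenbergm18} has a terminal object and two classes of maps, fibrations and equivalences, both containing the isomorphisms. Fibrations compose and include all maps to $1$. Equivalences satisfy 2-out-of-6. Fibrations and acyclic fibrations can be pulled back along any map and are stable under pullback. Acyclic fibrations have sections. Every diagonal factors as an equivalence followed by a fibration.

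Call a morphism of assemblies a \emph{fibration} if it is one in $\Sp$, and an \emph{equivalence} if it has a homotopy inverse that is a morphism.

\begin{prop}\label{prop:path}
$\PAsm(\R)$ is a path category. Two morphisms are (fibrewise) homotopic in it if and only if they are so in $\Sp$.
\end{prop}
\begin{proof}
The terminal object is $\nabla1$. The pullback of a fibration is the pullback $X\times_ZY$ of spaces, with realizer induced from $X\times Y$; it has the universal property by (R2). The equivalences are the morphisms that become invertible when homotopic morphisms are identified, so they satisfy 2-out-of-6.

An acyclic fibration $p:X\to Y$ has a section $s$ in $\Sp$ with $sp\simeq_Y\id$. Being a homotopy inverse of $p$, the map $s$ is a morphism by (R1). Both $s$ and the homotopy pull back along any morphism, so acyclic fibrations are stable under pullback.

Finally, give the (fibrewise) path space of $X$ the realizer induced from $X\times X$. The inclusion of constant paths and the source map are homotopy inverse morphisms, so this is a path object. By (R2), every homotopy between two morphisms is a morphism into it.
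\end{proof}

For a realizer category $(\R,\mathbb{I})$, this is Speight's structure on $\PGAsm(\R,\mathbb{I})$. The objects, morphisms and fibrations are the same. A natural isomorphism $X\times\mathbf{I}_1\to Y$ starting at a morphism $F$ is homotopic to the composite of $F$ with the projection. By (R1) it is one of his 2-cells, so the equivalences agree as well.

\subsection{As \texorpdfstring{$\infty$}{infinity}-categories}

By (R1), the morphisms $X\to Y$ span a union of components $\cP(X,Y)$ of the space $Y^X$. These mapping spaces define a locally small $\infty$-category $\cP$, which is a $(2,1)$-category when $\Sp=\Gpd$. We have
\[
\cP(1,X)=X,\qquad \cP(V,\nabla K)=K^V .
\]
The functors $\cP(V,-)$ preserve fibrations and their pullbacks, and every morphism is an equivalence followed by a fibration. Hence $\cP$ has finite limits, computed as homotopy limits of the underlying spaces.

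\subsection{Dependent products}

Let $X\to Y$ and $F:Y\to Z$ be fibrations. A \emph{weak $\Pi$-type} is a fibration $E\to Z$ with a morphism $\varepsilon:E\times_ZY\to X$ over $Y$ having the following property. For all morphisms $g:V\to Z$ and $m:V\times_ZY\to X$ over $Y$, there is a morphism $n:V\to E$ over $Z$ with $\varepsilon\circ(n\times_ZY)=m$. We construct weak $\Pi$-types from the following data, so that one proof also yields impredicativity.

\begin{defn}\label{def:presentation}
A presentation $(A,D,s,r)$ of a fibration $p:X\to Y$ consists of an object $A\in\R$, a fibration $D\to Y\times\mathbf{A}$ where $D$ has the induced realizer, and morphisms $s:X\to D$ and $r:D\to X$ over $Y$ with $rs\simeq_Y\id$. It is modest if $D\to Y\times\mathbf{A}$ is the inclusion of a union of components.
\end{defn}

\begin{lem}\label{lem:presentation}
Every fibration $p:X\to Y$ has a presentation. It has a modest one if $\rz{-}_X$ maps each fibre of $p$ by a homotopy equivalence onto a union of components of $\Pi A$.
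\end{lem}
\begin{proof}
Factor $(p,\rz{-}_X):X\to Y\times\Pi A$ as a homotopy equivalence $s:X\to D$ followed by a fibration. Under the extra hypothesis, the homotopy fibres of $(p,\rz{-}_X)$ are empty or contractible, so we may take $D$ to be the union of the components that it meets. By (R2), $s$ is a morphism. Let $r$ be a homotopy inverse of $s$ over $Y$, and let $a:D\to\Pi A$ be the projection. Then $\rz{r-}_X=asr\simeq a$, so $r$ is a morphism.
\end{proof}

\begin{thm}\label{thm:weakpi}
$\PAsm(\R)$ has weak $\Pi$-types. If $X\to Y$ has a modest presentation, then along any fibration $F:Y\to Z$ it has a weak $\Pi$-type with a modest presentation.
\end{thm}
\begin{proof}
Let $(A,D,s,r)$ present $X\to Y$. Let $B$ be the realizer type of $Y$, and let $W$ be a weak exponential of $A$ by $B$. Consider the morphism
\[
u:\mathbf{W}\times Y\to Y\times\mathbf{A},\qquad u(w,y)=(y,\,w\cdot\rz{y}).
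\]
Define the fibration
\[
E=(\id\times F)_*\,u^*D\longrightarrow\mathbf{W}\times Z,
\]
and give $E$ the induced realizer. The counit gives a map $E\times_ZY\to u^*D\to D$. It lies over $u$, so it is a morphism by (R2). Let $\varepsilon$ be its composite with $r$.

Take $g:V\to Z$ and $m:V\times_ZY\to X$ over $Y$, and let $C$ be the realizer type of $V$. The $\mathbf{A}$-component of $sm$ is realized by some $e:C\times B\to A$. Put $w(v)=\Pi(\hat e)\rz{v}$. Then that component is homotopic to $(v,y)\mapsto w(v)\cdot\rz{y}$. Lift this homotopy along $D\to Y\times\Pi A$, keeping the $Y$-coordinate constant. We obtain $m'\simeq_Ysm$ lying over $(v,y)\mapsto u(w(v),y)$. The transpose $n:V\to E$ of $m'$ lies over $(w,g)$, so it is a morphism by (R2). Moreover
\[
\varepsilon\circ(n\times_ZY)=rm'\simeq_Y rsm\simeq_Y m .
\]

To make this an equality, factor the transpose $E\to F_*X$ of $\varepsilon$ as a homotopy equivalence $i:E\to E'$ followed by a fibration $\pi:E'\to F_*X$. Give $E'$ the realizer induced along a homotopy inverse $i'$ of $i$ over $Z$. Then $i$ is an equivalence of assemblies over $Z$. The transpose $\varepsilon'$ of $\pi$ is homotopic to $\varepsilon\circ(i'\times_ZY)$, so it is a morphism. We showed that $\pi in$ is homotopic to the transpose of $m$. Lifting this homotopy along $\pi$ gives $n'\simeq in$ such that $\pi n'$ equals the transpose of $m$. Thus $n'$ is a morphism over $Z$ with $\varepsilon'\circ(n'\times_ZY)=m$, and $(E',\varepsilon')$ is a weak $\Pi$-type.

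It is presented by $(W,E,i',i)$. If $D\to Y\times\Pi A$ is monic, then so is $E\to\Pi W\times Z$, by its universal property. A monic fibration is the inclusion of a union of components.
\end{proof}

\section{Impredicative universes of modest fibrations}\label{sec:modest}

\begin{defn}
A fibration is modest if it has a modest presentation. An assembly $X$ is modest if $X\to1$ is.
\end{defn}

Speight calls a fibration modest when the realizer functor is fully faithful on each fibre. By Lemma \ref{lem:presentation}, all such fibrations are modest in our sense. We use the larger class because his condition is not invariant under isomorphism. For example, $(1,U,a)$ is terminal for every $a\in\Pi U$, but satisfies his condition only if $a$ has no non-trivial automorphisms. Our condition is invariant under equivalence over the base.

\begin{prop}\label{prop:modestclosure}
Modest fibrations include the isomorphisms and are closed under pullback and composition.
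\end{prop}
\begin{proof}
For isomorphisms take $A=1$. Modest presentations pull back. Let $(A,D,s,r)$ and $(A',D',s',r')$ be modest presentations of $X\to Y$ and $X'\to X$. Put
\[
D''=(r\times\id)^{-1}D'\subseteq D\times\mathbf{A}'\subseteq Y\times\mathbf{A}\times\mathbf{A}' .
\]
This is a union of components. As $rs\simeq_Y\id$ and $D'$ is a union of components, $s\times\id$ maps $D'$ into $D''$. The morphisms $(s\times\id)s'$ and $r'(r\times\id)$ then complete a modest presentation of $X'\to Y$.
\end{proof}

\subsection{A representation}

A \emph{representation} for a class of fibrations is a member $\theta:\Theta\to\Lambda$ of the class such that every member is equivalent, over its base, to a pullback of $\theta$. Following \citet{vandenberg20} and Speight, a class with a representation and the properties in Proposition \ref{prop:modestclosure} is an \emph{impredicative universe} if it is closed under weak $\Pi$-types along arbitrary fibrations. Weak $\Pi$-types are not unique, so this means that they can be chosen in the class.

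\begin{thm}\label{thm:representation}
If $\R$ is untyped, the modest fibrations have a representation.
\end{thm}
\begin{proof}
Let $W$ be a weak exponential of $U$ by $U$. For $c:\Pi W$ and a union of components $D\subseteq\Pi U$, put
\[
L(D,c)=\sum_{a:\mathbb{N}\to D}\ \prod_{k:\mathbb{N}}\,(c\cdot a_{k+1}=a_k),
\]
and let $\ell:L(D,c)\to D$ return $a_0$. With $D$ ranging over the set of unions of components of $\Pi U$, define
\[
\Lambda=\sum_{D}\ \sum_{c:\Pi W}\ \sum_{\rho:D\to L(D,c)}
\Bigl(\prod_{z:L(D,c)}\rho\ell z=z\Bigr)\times\Bigl(\prod_{a:D}\ell\rho a=c\cdot a\Bigr).
\]
Let $\theta:\Theta\to\Lambda$ be the fibration with fibres $L(D,c)$. A point of $\Lambda$ is realized by $c$, and a point $z$ above it by $(c,\ell z)$.

The fibration $\theta$ is modest. The subspaces $D$ assemble into a union of components of $\Lambda\times\bU$. The map $\ell$ is a morphism from $\Theta$ into it, and $\rho\ell\simeq_\Lambda\id$. The map $\rho$ is a morphism because the realizer $(c,\ell\rho a)$ of $\rho a$ is homotopic to $(c,c\cdot a)$.

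Now let $X\to Y$ have a modest presentation $(A,D,s,r)$. We may assume that $A=U$: replace $D$, $s$ and $r$ by $(\id\times\Pi r_A)^{-1}D$, $(\id\times\Pi s_A)s$ and $r(\id\times\Pi r_A)$. The fibre $D_y\subseteq\Pi U$ depends only on the component of $y$. The $\bU$-component of $sr$ is realized by some $e:B\times U\to U$, where $B$ is the realizer type of $Y$. Putting $c(y)=\Pi(\hat e)\rz{y}$, we get a homotopy
\[
s_yr_ya=c(y)\cdot a\qquad(y:Y,\ a:D_y).
\]

We argue in type theory in the context $y:Y$. Consider the type of pairs of sequences $a_k:D_y$ and $x_k:X_y$ with identifications $s_yx_k=a_k$ and $r_ya_{k+1}=x_k$. Contracting away the $x_k$ shows that it is equivalent to $L(D_y,c(y))$. Contracting away the $a_k$, and using $r_ys_y\sim\id$, leaves the type of sequences with $x_{k+1}=x_k$. This is equivalent to $X_y$ by projection to $x_0$. So there is an equivalence
\[
j_y:X_y\to L(D_y,c(y))\qquad\text{with}\qquad\ell j_y\sim s_y .
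\]
Put $\rho_y=j_yr_y$. Then $\rho_y\ell\sim j_yr_ys_yj_y^{-1}\sim\id$ and $\ell\rho_y\sim s_yr_y\sim c(y)\cdot(-)$. These data define a map $\nu:Y\to\Lambda$, realized by $\hat e$, and a fibrewise homotopy equivalence $j:X\to\nu^*\Theta$. Since $\ell j\simeq s$, the map $j$ is a morphism. Its inverse is homotopic to the morphism $r\ell$. Hence $j$ is an equivalence of assemblies over $Y$.
\end{proof}

Theorem \ref{thm:A} follows from Propositions \ref{prop:path} and \ref{prop:modestclosure}, Theorems \ref{thm:weakpi} and \ref{thm:representation}, and Example \ref{eg:cl}.

\subsection{Obstructions}

Let $\cE$ be a locally small $\infty$-category with finite products. Call a \emph{set} $\mathcal{I}$ of objects \emph{impredicative} if, for each $Y\in\mathcal{I}$ and each object $T$, it contains a weak exponential of $Y$ by $T$ in $\mathrm{Ho}(\cE)$. The closed types of an impredicative universe, namely its fibres over global points, form such a set up to equivalence. Writing $[-,-]$ for homotopy classes of maps, we have:
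\begin{equation}\label{eq:bound}
\text{for $Y\in\mathcal{I}$ and fixed $V$, the size of $[V\times T,Y]$ is bounded as $T$ varies.}
\end{equation}
Indeed, $[V\times T,Y]$ is a quotient of $[V,M]$ for some $M\in\mathcal{I}$.

Function extensionality says that paths between functions are the same as homotopies \citep[see][Proposition 5.4]{denbesten20}. It corresponds to exponentials in the $\infty$-category $\cE$, and is the subject of part (a) below. Part (b) treats the weaker demand that transposes be merely unique up to homotopy.

\begin{thm}\label{thm:nofunext}
Let $j:\cP\to\cE$ be a functor and let $Y$ be an assembly.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $\cE$ is cartesian closed, and that the objects $(jY)^T$, for $T\in\cE$, fall into a set of equivalence classes. This holds if $jY$ lies in an impredicative universe. Then $Y=\cP(1,Y)\to\cE(j1,jY)$ is trivial on $\pi_n$, for all $n\geq1$ and all base points.
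\item Suppose that $\Sp=\Gpd$, that $j$ is fully faithful and preserves finite products, and that $\mathrm{Ho}(\cE)$ is cartesian closed. If an automorphism group of $Y$ contains the symmetric group $S_3$, then $jY$ lies in no impredicative set.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Let $H$ be the image of $\pi_n(Y,y)$, and let $S$ be a set. The space $\cP(\nabla S,Y)$ is a union of components of $Y^S$ and contains the constant map at $y$. Its $n$th homotopy group there is therefore $\pi_n(Y,y)^S$. Restricting along the points $1\to\nabla S$ gives
\[
\cP(\nabla S,Y)\longrightarrow\cE(j\nabla S,jY)\longrightarrow\cE(j1,jY)^S,
\]
and on $\pi_n$ the composite has image $H^S$. The middle space is $\cE(1,(jY)^{j\nabla S})$, whose homotopy groups are bounded in size independently of $S$. So $H$ is trivial.

(b) Let $\iota:Z=B(\Z/3)\to Y$ come from $\Z/3\subseteq S_3$, and give $Z$ the induced realizer. Inversion on $\Z/3$ is conjugation by a transposition. Hence there are morphisms $m_\pm:Z\times\nabla2\to Z$ acting as $\id$ on the first copy of $Z$ and as $\pm\id$ on the second.

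Let $V$ be the exponential of $jZ$ by $j\nabla2$ in $\mathrm{Ho}(\cE)$, with evaluations $\ev_0,\ev_1:V\to jZ$. Let $n_\pm:jZ\to V$ be the transposes of $jm_\pm$. The maps $m_\pm$ agree at the base point of $Z$. By uniqueness of transposes, $n_+$ and $n_-$ send that point to the same component of $\cE(1,V)$. The image of the fundamental group of this component under $(\ev_0,\ev_1)$ is a subgroup of $(\Z/3)^2$. It contains $(1,1)$ and $(1,-1)$, and so contains $(2,0)$. Thus $j\iota\circ\ev_1$ kills a loop that $j\iota\circ\ev_0$ does not, and these two maps are not homotopic.

Each function $S\to2$ now gives a map
\[
V\times j\nabla S\to V\times j\nabla2\to jZ\to jY .
\]
Restriction to the points of $S$ shows that these $2^{|S|}$ maps are pairwise non-homotopic. So \eqref{eq:bound} fails for $jY$.
\end{proof}

Part (b) applies, for instance, to the modest assembly $\bU$ in Example \ref{eg:cl} with $K=BS_3$. Next we turn to universes inside the partitioned model.

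\begin{thm}\label{thm:nounivalence}
Let $\theta:\Theta\to\Lambda$ be a fibration of assemblies whose fibres form an impredicative set in $\cP$.
\begin{enumerate}[label=(\alph*)]
\item If every loop space of a fibre is equivalent to a fibre, then all fibres are 0-types.
\item Suppose that the fibres are closed under binary products up to equivalence. Suppose also that every self-equivalence of a fibre is homotopic to transport along a loop in $\Lambda$, as the univalence axiom implies. Then every fibre is empty or contractible.
\end{enumerate}
\end{thm}
\begin{proof}
First, a non-empty uniform fibre $Y$ is contractible. Otherwise the identity of $Y$ is not homotopic to a constant map. Choosing one of the two for each $s\in S$ then gives $2^{|S|}$ non-homotopic morphisms $Y\times\nabla S\to Y$, contrary to \eqref{eq:bound}.

(a) The loop space of $Y$ at $y$ is the fibre of the path object over $(y,y)$. Its realizer is constant, so it is uniform, and hence contractible.

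(b) Let $Y$ be a fibre with a point $y$. Let $\iota:T\to\Theta$ be the inclusion of a fibre equivalent to $Y\times Y$, with projections $p_0,p_1:T\to Y$ and swap $\tau:T\to T$. Since $\tau$ is homotopic to a transport map, $\iota\tau\simeq\iota$. The realizer of $T$ is induced along $\iota$. If $e$ realizes $p_0$, then
\[
\rz{p_1-}\simeq\rz{p_0\tau-}\simeq\Pi e\,\rz{\iota\tau-}\simeq\Pi e\,\rz{\iota-}\simeq\rz{p_0-}.
\]
Restricting to $Y\times\{y\}$ shows that $\rz{-}_Y$ is homotopic to a constant. So $Y$ is uniform, and hence contractible.
\end{proof}

This proves Theorem \ref{thm:D}. Since $\bU$ is modest, the universe of modest fibrations is not closed under identity types unless $\Pi U$ is a 0-type, and no representation of it is univalent unless $\Pi U$ is contractible.

\section{Exact completions}\label{sec:completion}

For untyped $\R$, call a cardinal $\kappa$ \emph{admissible} if it is uncountable, regular, and greater than the size of $\pi_0\Pi U$ and of every homotopy group of $\Pi U$. The same bounds then hold for each $\Pi A$, which is a homotopy retract of $\Pi U$. In this section, either $\kappa$ is admissible, or $\kappa=\infty$ and $\R$ is arbitrary. We put $\cP_\infty=\cP$. By the long exact sequence of a fibration, $\cP_\kappa$ is closed under finite limits in $\cP$. Its objects may have any number of components.

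For admissible $\kappa$, choose a set $\cK$ of representatives for the connected spaces whose homotopy groups have size less than $\kappa$. For an assembly $X$, let $X^\flat\to X$ be the disjoint union of one map $K\to X$ from each homotopy class, for all $K\in\cK$, with the induced realizer. For $\kappa=\infty$, put $X^\flat=X$. In both cases $X^\flat\in\cP_\kappa$, and by (R1) and (R2),
\begin{equation}\label{eq:flat}
\text{every morphism $V\to X$ with $V\in\cP_\kappa$ factors through $X^\flat$ in $\cP$.}
\end{equation}

\subsection{Coherent presheaves}

We work in the $\infty$-topos of presheaves of large $\infty$-groupoids on $\cP_\kappa$ \citep{lurie09}, and use its internal type theory \citep{shulman19}. We identify each $V\in\cP_\kappa$ with the presheaf it represents. A \emph{cover} is an effective epimorphism, that is, a map that is objectwise surjective on $\pi_0$. Maps out of representables therefore lift along covers. \emph{Truncated} means $n$-truncated for some $n$.

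For an assembly $X$, let $NX$ be the restriction of $\cP(-,X)$ to $\cP_\kappa$. The functor $N$ preserves finite limits. The functor $\Gamma X=X(1)$ has the right adjoint $K\mapsto(V\mapsto K^V)$, which is $N\nabla K$ when $K\in\Sp$. Write $\sharp$ for the resulting left exact monad.

\begin{defn}
A map of presheaves $f:Y\to X$ is compact if, for every map $V\to X$ from a representable, $V\times_XY$ is covered by a representable. It is coherent if $f$ and all its iterated diagonals $\Delta^kf$ are compact. A presheaf $X$ is coherent if $X\to1$ is.
\end{defn}

\begin{lem}\label{lem:coherent}
\begin{enumerate}[label=(\alph*)]
\item Coherent maps are closed under pullback, diagonals and composition. A map is coherent if all its pullbacks to representables are, or if its pullback along a cover is.
\item If $g$ and $gf$ are coherent, so is $f$. Hence maps between coherent presheaves are coherent, and coherent presheaves are closed under finite limits.
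\item If $X_0\epi X$ is a cover with $X_0$ and $X_0\times_XX_0$ coherent, then $X$ is coherent. In particular, the image of a map between coherent presheaves is coherent.
\item $NX$ is coherent for every assembly $X$.
\item The values of a coherent presheaf are essentially small.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Diagonals commute with pullback, and representables lift along covers. This leaves only composition. Let $Z\to Y\to V$ be compact maps with $V$ representable. Choose representable covers $Q\epi Y$ and $Q'\epi Q\times_YZ$. Then $Q'$ covers $Z$, so compact maps compose. Now $\Delta(gf)$ is the composite of $\Delta f$ with a pullback of $\Delta g$. Induction on $k$, for all coherent $f$ and $g$ at once, shows that $\Delta^k(gf)$ is compact.

(b) The map $f$ is a pullback of $\Delta g$ followed by a pullback of $gf$.

(c) $X$ is covered by a representable. Its diagonal pulls back along a cover to $X_0\times_XX_0\to X_0\times X_0$, which is coherent by (b).

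(d) For a morphism $Y\to X$, the pullback of $NY\to NX$ to a representable $V$ is $N(V\times_XY)$. By \eqref{eq:flat}, this is covered by $(V\times_XY)^\flat$. The diagonals of $NY\to NX$ are again images of morphisms under $N$.

(e) Sections of a coherent map $f:Y\to V$, with $V$ representable, lift to a representable cover of $Y$. So the space of sections has a small set of components. Its loop spaces are spaces of sections of pullbacks of $\Delta f$. By induction, all its homotopy groups are small. Apply this to $X\times V\to V$.
\end{proof}

\begin{defn}
If $\Sp=\Gpd$, let $\cE_\kappa$ be the full subcategory of truncated coherent presheaves. If $\Sp=\Kan$, let it consist of the coherent $X$ for which $X\to\sharp X$ is truncated.
\end{defn}

In both cases $\cE_\kappa$ is closed under finite limits. It contains each $NX$, since $NX\to N\nabla X=\sharp NX$ is monic. It also contains every coherent presheaf that has a truncated map to one of its objects. For $\Sp=\Kan$, this is because $\sharp$ preserves truncated maps, and $f$ is truncated whenever $g$ and $gf$ are.

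The functor $N$ is fully faithful on $\cP_\kappa$ by the Yoneda lemma. For groupoids, imposing the bound loses nothing.

\begin{prop}\label{prop:ff}
If $\Sp=\Gpd$, then $N:\cP\to\cE_\kappa$ is fully faithful.
\end{prop}
\begin{proof}
We may assume that $\kappa$ is admissible. By adjunction, the space of maps $NX\to N\nabla Y$ is $Y^X$. The maps that factor through the subobject $NY$ are the functors $F$ such that $Fg$ is a morphism for every morphism $g:V\to X$ with $V\in\cP_\kappa$. We must show that such an $F$ is a morphism.

Let $e$ realize the restriction of $F$ to $X^\flat$, and put $\alpha=\Pi e\circ\rz{-}_X$ and $\beta=\rz{F-}_Y$. It suffices to find, for each $x\in X$, an arrow $\gamma:\alpha x\to\beta x$ with $\gamma\,\alpha(h)=\beta(h)\,\gamma$ for all $h\in\mathrm{Aut}(x)$. Suppose there is none. For each of the fewer than $\kappa$ arrows $\gamma:\alpha x\to\beta x$, choose an $h_\gamma$ violating the equation. The $h_\gamma$ generate a group $H$ of size less than $\kappa$, and $\alpha$ and $\beta$ are not isomorphic on $BH$. But $BH\to X$ factors through $X^\flat$ up to isomorphism, and $\alpha\cong\beta$ on $X^\flat$. This is a contradiction.
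\end{proof}

\subsection{Dependent products}

We shall use the following fact twice. Let $m\geq-1$.
\begin{equation}\label{eq:section}
\text{A map of $m$-types that merely has a retraction is $(m-1)$-truncated.}
\end{equation}
Indeed, a section of $r$ is a pullback of $\Delta r$, and a map $r$ between $m$-types is $m$-truncated. We write $f_*$ for the dependent product of presheaves.

\begin{lem}\label{lem:pi}
If $f:Y\to X$ is coherent, and $g:Z\to Y$ is coherent and truncated, then $f_*g$ is coherent.
\end{lem}
\begin{proof}
First suppose that the pullbacks of $f$ to representables have representable domain. To see that $f_*g$ is compact, we may take $X$ and $Y$ representable. Choose a representable cover $T\epi Z$. For each representable $V\to X$, the object $V\times_XY$ is representable, so maps from it to $Z$ lift to $T$. Thus $f_*T\to f_*Z$ is a cover. Represent $T\to Y\to X$ by fibrations of assemblies, and let $E$ be a weak $\Pi$-type. By Theorem \ref{thm:weakpi} and \eqref{eq:flat}, the map $E^\flat\to f_*T$ is a cover. So $f_*g$ is compact. By function extensionality, $\Delta(f_*g)$ has the form $f'_*g'$, where $f'$ is a pullback of $f$ and $g'$ is a pullback of $\Delta g$. By induction, every $\Delta^k(f_*g)$ is compact.

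In general, let $g$ be $n$-truncated, and induct on $n$. The case $n=-2$ is trivial. We may take $X$ representable. Choose a representable cover $q:Q\epi Y$, which is coherent by Lemma \ref{lem:coherent}(b). Over $X$, consider the restriction map
\[
\prod_{y:Y}Z(y)\longrightarrow\prod_{u:Q}Z(qu).
\]
Its codomain is coherent over $X$ by the first case, so it suffices to show that the map is coherent. Its fibre at $t$ is $\prod_{y:Y}Z_t(y)$, where
\[
Z_t(y)=\sum_{z:Z(y)}\ \prod_{u:Q_y}(z=t(u)).
\]
The identity types of $Z(y)$ are coherent and $(n-1)$-truncated, so the family $Z_t(y)$ is coherent by the induction hypothesis. It is also a fibre of the map $Z(y)\to Z(y)^{Q_y}$ that forms constant functions. That map merely has a retraction, because $Q_y$ is merely inhabited. By \eqref{eq:section}, $Z_t(y)$ is $(n-1)$-truncated. A second use of the induction hypothesis shows that $\prod_yZ_t(y)$ is coherent.
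\end{proof}

\begin{thm}\label{thm:lcc}
$\cE_\kappa$ is locally cartesian closed and locally small.
\end{thm}
\begin{proof}
We show that $\cE_\kappa$ is closed under dependent products of presheaves. For $\Sp=\Gpd$ this is Lemma \ref{lem:pi}, since dependent products preserve $n$-truncated maps.

For $\Sp=\Kan$, take $Z\to Y$ and $f:Y\to X$ in $\cE_\kappa$, and put $Z'=Y\times_{\sharp Y}\sharp Z$. By Lemma \ref{lem:coherent}(d,e), $Z'$ lies in $\cE_\kappa$. The map $Z\to Z'$ is truncated, because $Z$ and $Z'$ are both truncated over $\sharp Z$. Let $K\to\Gamma X$ be the dependent product of the small spaces $\Gamma Z\to\Gamma Y\to\Gamma X$. For a presheaf $T$ over $X$, adjunction gives
\[
\mathrm{Map}_Y(T\times_XY,Z')\simeq\mathrm{Map}_{\Gamma Y}(\Gamma T\times_{\Gamma X}\Gamma Y,\Gamma Z)\simeq\mathrm{Map}_{\Gamma X}(\Gamma T,K).
\]
So $f_*Z'\simeq X\times_{\sharp X}N\nabla K$ lies in $\cE_\kappa$. The map $f_*Z\to f_*Z'$ is the dependent product of a pullback of $Z\to Z'$ along a pullback of $f$. It is truncated, and coherent by Lemma \ref{lem:pi}. Hence $f_*Z\in\cE_\kappa$.

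Finally, $\cE_\kappa(X,Y)=\Gamma(Y^X)$ is small by Lemma \ref{lem:coherent}(e).
\end{proof}

Call a pullback-stable class of maps \emph{local} if it contains every map all of whose pullbacks to representables it contains. By descent \citep[Section 6.1.6]{lurie09}, a local class of coherent maps has a \emph{classifier} $\mathcal{W}$. This is the presheaf such that maps $X\to\mathcal{W}$ form the space of members of the class over $X$. In other words, the universal member over $\mathcal{W}$ is univalent.

\begin{lem}\label{lem:classifier}
Let $\mathcal{W}$ classify a local class of coherent $n$-truncated maps. If $\mathcal{W}$ is covered by a coherent presheaf, then $\mathcal{W}$ and its universal family lie in $\cE_\kappa$.
\end{lem}
\begin{proof}
By univalence, the fibres of the diagonal of $\mathcal{W}$ are the types $A\simeq B$ for $A,B:\mathcal{W}$. These are built by $\Sigma$, $\Pi$ and identity types from coherent $n$-truncated families. So the diagonal is $n$-truncated, and coherent by Lemma \ref{lem:pi}. By hypothesis, $\mathcal{W}\to1$ is compact. Thus $\mathcal{W}$ is coherent and truncated, and so is the total space of its universal family.
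\end{proof}

\subsection{Subobject classifiers}

Whether $\cE_\kappa$ has a subobject classifier depends on the bound.

\begin{thm}\label{thm:noomega}
In $\cE_\infty$, the object $V=\nabla B(\Z/2)$ has a proper class of subobjects, and so does its 0-truncation. Hence no map of $\cE_\infty$ has every monomorphism among its pullbacks.
\end{thm}
\begin{proof}
For an infinite set $I$, let $\Z^{(I)}$ be the free abelian group with basis $(e_i)_{i\in I}$, with the standard inner product. Define the Heisenberg group $H_I=\Z^{(I)}\times\Z^{(I)}\times\Z$ by
\[
(u,v,m)(u',v',m')=(u+u',\ v+v',\ m+m'+2\langle u,v'\rangle).
\]
It is torsion-free and has size $|I|$. Reducing $m$ modulo 2 is a homomorphism $\phi_I:H_I\to\Z/2$. The elements $x_i=(e_i,0,0)$, $y_i=(0,e_i,0)$ and $t=(0,0,1)$ satisfy
\[
[x_i,y_i]=t^2,\qquad[x_k,y_i]=1\quad(k\neq i).
\]
Let $P_I\subseteq V$ be the image of $\nabla BH_I\to V$. It lies in $\cE_\infty$ by Lemma \ref{lem:coherent}(c).

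Suppose that $P_I\subseteq P_J$ with $|I|>|J|$. As $\nabla BH_I$ is representable, its map to $V$ lifts to $\nabla BH_J$. Since $\Z/2$ is abelian, this gives a homomorphism $\psi:H_I\to H_J$ with $\phi_J\psi=\phi_I$. By cardinality, $\psi(x_i)=\psi(x_k)$ for some $i\neq k$. Then
\[
\psi(t)^2=\psi[x_i,y_i]=\psi[x_k,y_i]=1,
\]
so $\psi(t)=1$. This contradicts $\phi_I(t)\neq0$. Hence sets of different infinite cardinalities give different subobjects $P_I$.

The truncation $\tau_0V$ is coherent by Lemma \ref{lem:coherent}(c), because $V\times_{\tau_0V}V$ is the image of the diagonal of $V$. The images of the $P_I$ in $\tau_0V$ pull back to the $P_I$, so they too are distinct. The last claim follows because $\cE_\infty$ is locally small.
\end{proof}

\begin{thm}\label{thm:omega}
If $\kappa$ is admissible, then $\cE_\kappa$ has a subobject classifier $\Omega$.
\end{thm}
\begin{proof}
Let $\Omega$ classify the coherent monomorphisms. By Lemma \ref{lem:classifier}, it suffices to cover $\Omega$ by a representable. We do so with a generic proof in the sense of \citet{menni03}.

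For $K\in\cK$, let $\mathcal{T}(K)$ be the set of triples $(L,f,\rho)$, where $L\in\cK$, and $f:L\to K$ and $\rho:L\to\Pi U$ range over representatives of homotopy classes. Put
\[
G_0=\nabla\Bigl(\,\coprod_{K\in\cK}\ \coprod_{T\subseteq\mathcal{T}(K)}K\Bigr),
\qquad
G_1=\coprod_{K\in\cK}\ \coprod_{T\subseteq\mathcal{T}(K)}\ \coprod_{(L,f,\rho)\in T}L .
\]
Realize $G_1$ by the maps $\rho$, and map it to $G_0$ by the maps $f$. The image of $G_1\to G_0$ is classified by a map $G_0\to\Omega$.

A coherent subobject of a representable $V$ is the image of a morphism $Q\to V$ in $\cP_\kappa$. Using $s_A$ and $r_A$, we may assume that $Q$ has realizer type $U$. We may also assume that all components of $Q$ and $V$ belong to $\cK$. Each component of $Q$ over a component $K$ of $V$ determines a triple in $\mathcal{T}(K)$. Let $T_K$ be the set of triples arising from this component $K$. Let $\nu:V\to G_0$ send $K$ identically to the summand indexed by $(K,T_K)$. This is a morphism by (R3).

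The pullback $\nu^*G_1$ has one component $L$ for each component $K$ of $V$ and each $(L,f,\rho)\in T_K$. Its realizer there is $(\rz{f-}_V,\rho)$. Sending each component of $Q$ to its triple gives a morphism $Q\to\nu^*G_1$ over $V$. Choosing a component of $Q$ for each triple gives a morphism back over $V$, realized by the second projection. So $Q$ and $\nu^*G_1$ have the same image in $V$. Thus $G_0\to\Omega$ is a cover.
\end{proof}

\subsection{Impredicative univalent universes}

Let $\kappa$ be admissible, so that $\bU\in\cP_\kappa$. A family of presheaves is \emph{discrete} if, for each of its fibres $X$, the map $X\to X^{\nabla2}$ forming constant functions is an equivalence, this being read in the internal type theory. These are the $\nabla2$-null types. They are closed under $\Sigma$-types, identity types, and products indexed by arbitrary types \citep{rijke20}. They include all propositions, as $\nabla2$ has a point. Let $\cD_n$ classify the discrete, coherent, $n$-truncated maps.

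\begin{lem}\label{lem:subquotient}
If $X\to V$ is discrete and coherent, with $V$ representable, then there are a coherent subobject $P\subseteq V\times\bU$ and a cover $P\epi X$ over $V$.
\end{lem}
\begin{proof}
Choose a representable cover $Q\epi X$ with realizer type $U$. The map to $V$ and the realizer together form a morphism $Q\to V\times\bU$. Up to equivalence, this is a fibration and $Q$ has the induced realizer. Let $P$ be its image. By (R2), the map
\[
h:\nabla2\times(Q\times_{V\times\bU}Q)\to Q,\qquad h(i,q_0,q_1)=q_i,
\]
is a morphism over $V\times\bU$.

We claim that, internally, $X_v\to X_v^{Q_{v,a}}$ is an equivalence for each $(v,a):P$. The claim is a proposition, so we may assume given $q_0:Q_{v,a}$. Evaluation at $q_0$ is then a retraction. For $f:Q_{v,a}\to X_v$ and $q:Q_{v,a}$, apply discreteness to the function $i\mapsto f(h(i,q_0,q))$. This gives an identification $f(q_0)=f(q)$, as a function of $f$ and $q$. So evaluation at $q_0$ is also a section, which proves the claim. Consequently $Q\epi X$ factors through $P$ over $V$.
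\end{proof}

\begin{thm}\label{thm:discrete}
For each $n\geq-1$, $\cD_n$ is a univalent universe in $\cE_\kappa$. It contains all propositions and is closed under $\Sigma$-types, identity types and dependent products along arbitrary maps of $\cE_\kappa$.
\end{thm}
\begin{proof}
The closure properties hold for discrete maps and for $n$-truncated maps. Coherence is preserved by Lemmas \ref{lem:coherent} and \ref{lem:pi}. It remains to show that $\cD_n\in\cE_\kappa$. We have $\cD_{-1}=\Omega$. Let $n\geq0$, and assume that $\cD_{n-1}\in\cE_\kappa$.

Regard $P:\Omega^{\bU}$ as a subtype of $\bU$, and put $M_P=(P\to\cD_{n-1})$. This is a coherent family of $n$-types. Define
\[
C=\sum_{P:\Omega^{\bU}}\ \sum_{F:M_P\to\cD_{n-1}}\mathsf{isDiscrete}\Bigl(\sum_{w:M_P}F(w)\Bigr).
\]
By Lemma \ref{lem:pi}, $C$ is coherent. The family $\sum_wF(w)$ over $C$ is discrete, coherent and $n$-truncated, so it gives a map $C\to\cD_n$. By Lemma \ref{lem:classifier}, it suffices to show that this map is a cover.

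Let $X$ be a family classified by $V\to\cD_n$, with $V$ representable, and work in the context $V$. Lemma \ref{lem:subquotient} gives $P:\Omega^{\bU}$ and a surjection $q:P\to X$. Define
\[
\varphi:X\to M_P,\qquad\varphi(x)(a)=(qa=x).
\]
For $x,x':X$, consider the induced map of $(n-1)$-types
\[
(x=x')\longrightarrow(\varphi x=\varphi x')\simeq\prod_{a:P}\bigl((qa=x)\simeq(qa=x')\bigr).
\]
There merely exist $a:P$ and $p:qa=x$. Given these, $e\mapsto p^{-1}\cdot e_a(p)$ is a retraction. By \eqref{eq:section}, the displayed map is $(n-2)$-truncated, so $\varphi$ is $(n-1)$-truncated.

The map $\varphi$ is coherent by Lemma \ref{lem:coherent}(b). Its fibre at $w$ is
\[
\sum_{x:X}\ \prod_{a:P}\bigl((qa=x)\simeq w(a)\bigr),
\]
which is discrete. So $\varphi$ is classified by some $F:M_P\to\cD_{n-1}$, and $X\simeq\sum_wF(w)$. The pair $(P,F)$ lifts $V\to\cD_n$ to $C$.
\end{proof}

These universes contain as many assemblies as any impredicative universe can.

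\begin{cor}\label{cor:optimal}
For an assembly $(Y,A,\rz{-})$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $NY$ is a closed type of some impredicative universe in $\cE_\kappa$.
\item $Y$ is a 0-type and $\pi_0Y\to\pi_0\Pi A$ is injective.
\item $NY$ is a closed type of $\cD_0$.
\end{enumerate}
\end{cor}
\begin{proof}
Assume (i). As $\Gamma NY=Y$, Theorem \ref{thm:nofunext}(a) shows that $Y$ is a 0-type. Suppose that points $y_0,y_1$ in different components had realizers in the same component. Then every function $S\to\{y_0,y_1\}$ would be a morphism $\nabla S\to Y$, contrary to \eqref{eq:bound}. This gives (ii).

Assume (ii). The two halves of a morphism $V\times\nabla2\to Y$ have homotopic realizers, so they are homotopic. Thus $NY(V)\simeq NY(V\times\nabla2)$, which gives (iii). Finally, (iii) implies (i) by Theorem \ref{thm:discrete}.
\end{proof}

\begin{prop}\label{prop:nontrivial}
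If $\Pi U$ is not contractible, then for each $n\geq0$ the universe $\cD_n$ has a closed type whose space of global points is $K(\Z/2,n)$.
\end{prop}
\begin{proof}
Let $T$ be a weak exponential of $U$ by $U\times U$. Let $\mathbf{2}$ be the set $\{0,1\}$, realized in $\Pi T$ by transposes of the two projections. These realizers lie in different components. Otherwise the projections $\Pi U\times\Pi U\to\Pi U$ would be homotopic, and $\Pi U$ would be contractible. By Corollary \ref{cor:optimal}, $\mathbf{2}$ is discrete.

The map $(b,x,y)\mapsto r_T(\ev(b,s_Tx,s_Ty))$ realizes definition by cases, so addition modulo 2 makes $\mathbf{2}$ an abelian group object. Form the presheaf $K(\mathbf{2},n)$ objectwise. It is discrete, because $\mathbf{2}(V)\to\mathbf{2}(V\times\nabla2)$ is an isomorphism for all $V$. It is coherent by induction on $n$, applying Lemma \ref{lem:coherent}(c) to the cover $1\epi K(\mathbf{2},n)$ for $n\geq1$.
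\end{proof}

Theorem \ref{thm:B} follows from Propositions \ref{prop:ff} and \ref{prop:nontrivial} and Theorems \ref{thm:lcc}, \ref{thm:omega} and \ref{thm:discrete}.

\subsection{As (2,1)-toposes}

Let $\Sp=\Gpd$. We use the presheaf description of the \emph{$(2,1)$-exact completion} of $\cP_\kappa$. It is the smallest full subcategory of 1-truncated presheaves that contains the representables and is closed under finite limits and quotients. Closure under quotients means that it contains a 1-truncated $X$ whenever it contains $X_0$ and $X_0\times_XX_0$ for some cover $X_0\epi X$.

By an \emph{elementary $(2,1)$-topos} we mean an exact, locally cartesian closed $(2,1)$-category with a subobject classifier, in which every 0-truncated map is a pullback of a univalent one. Some definitions also ask for these universes to be closed under type formers. Proposition \ref{prop:closed} provides this under the usual large cardinal hypothesis.

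\begin{proof}[Proof of Theorem \ref{thm:C}]
First we identify the completion with the category $\cE_\kappa^{\leq1}$ of 1-truncated coherent presheaves. The latter has the required closure properties by Lemma \ref{lem:coherent}. Conversely, let $X\in\cE_\kappa^{\leq1}$ have an $n$-truncated map to a representable $V$, and choose a representable cover $Q\epi X$. If $n=-2$, then $X$ is representable. Otherwise $Q\times_XQ\to Q\times_VQ$ is $(n-1)$-truncated, with representable codomain. By induction on $n$, the completion contains $X$. Now take $V=1$.

For $\kappa=\infty$, the subobjects in Theorem \ref{thm:noomega} lie in $\cE_\infty^{\leq1}$. So this category has no subobject classifier, and neither does its category of 0-types.

Let $\kappa$ be admissible. Then $\cE_\kappa^{\leq1}$ inherits exactness from presheaves. It is locally cartesian closed by Theorem \ref{thm:lcc}, it contains $\Omega$ by Theorem \ref{thm:omega}, and it contains $\cP$ by Proposition \ref{prop:ff}. Given a 0-truncated map $p$ in it, consider the local class of maps whose pullbacks to representables are pullbacks of $p$. Its classifier is 1-truncated and is covered by the codomain of $p$. By Lemma \ref{lem:classifier}, the classifier lies in $\cE_\kappa^{\leq1}$.

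Finally, suppose that $\Pi U$ is not contractible. A coproduct of $S$ copies of $1$ would have $2^{|S|}$ maps to the type $\mathbf{2}$ of $\cD_0$. By \eqref{eq:bound}, such coproducts cannot exist for all $S$. So $\cE_\kappa^{\leq1}$ is not a Grothendieck $(2,1)$-topos.
\end{proof}

\begin{prop}\label{prop:closed}
Let $\kappa$ be admissible, and suppose that there are arbitrarily large inaccessible cardinals. Then every 0-truncated map of $\cE_\kappa^{\leq1}$ belongs to a univalent universe in $\cE_\kappa^{\leq1}$ that is closed under $\Sigma$-, $\Pi$- and identity types.
\end{prop}
\begin{proof}
Let $\mu>\kappa$ be inaccessible. Call a morphism of $\cP_\kappa$ \emph{$\mu$-small} if its homotopy fibres have fewer than $\mu$ components. Such morphisms are closed under pullback, composition and diagonals. For two composable ones, the map from $E^\flat$ to the base used in Lemma \ref{lem:pi} is again $\mu$-small. Indeed, over each component of the base, $E^\flat$ is built by sums, products and path spaces from spaces with models of size less than $\mu$.

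Define \emph{$\mu$-coherent} maps by requiring, in the definition of compactness, that the representable cover be $\mu$-small over $V$. By the preceding paragraph, the proofs of Lemma \ref{lem:coherent}(a,b) and Lemma \ref{lem:pi} apply to $\mu$-coherent maps. So the local class of 0-truncated $\mu$-coherent maps has the stated closure properties. The map $G_1\to G_0$ of Theorem \ref{thm:omega} is $\mu$-small, so the class contains every coherent monomorphism. Given a 0-truncated $Y\to X$ in $\cE_\kappa^{\leq1}$, choose representable covers $V\epi X$ and $Q\epi V\times_XY$. The map then belongs to the class as soon as $Q\to V$ is $\mu$-small.

It remains to cover the classifier. In the construction of $G_1\to G_0$, replace subsets of $\mathcal{T}(K)$ by families indexed by ordinals below $\mu$. The result is a $\mu$-small morphism $G_1'\to G_0'$. Listing components with multiplicity in the proof of Theorem \ref{thm:omega} shows that every $\mu$-small morphism is a pullback of it. Hence the members of the class over a representable are exactly the quotients of pullbacks of $G_1'\to G_0'$ by $\Omega$-valued fibrewise equivalence relations. The type of pairs consisting of a point of $G_0'$ and such a relation on its fibre is coherent by Lemma \ref{lem:pi}, and it covers the classifier. Now apply Lemma \ref{lem:classifier}.
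\end{proof}

\begin{rem}
The failure of the subobject classifier does not depend on our description of the exact completion. The argument only uses that the completion is locally small and regular, and contains $\cP$ as a full subcategory of projective objects.

Speight defines assemblies on small groupoids, as we do, but allows locally small ones in his Section 4. If their objects form classes, the completion is again not a topos: for a proper class $S$, Cantor's theorem shows that $\nabla S$ has no power object. If instead the objects range over a larger Grothendieck universe than the hom-sets, then one is working in $\cP_\kappa$ with $\kappa$ inaccessible, and the positive half of Theorem \ref{thm:C} applies.
\end{rem}

\section{Outlook}\label{sec:outlook}

Partitioned assemblies give a path category with an impredicative universe in every dimension, with no filling condition on the realizers. Their bounded completions add function extensionality, univalence and resizing. The price is that modest assemblies with non-trivial homotopy cease to be small, and Theorem \ref{thm:D} shows that every locally small extension with function extensionality pays it. The cause is that every homotopy between morphisms of assemblies is realized. A model that keeps these types small must therefore restrict which homotopies count.

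We have not treated partial application or Church's thesis. As in Speight's paper, our universes are closed under type formers up to equivalence, and we do not claim that the weak $\Pi$-types are strictly stable under substitution. Lastly, Theorem \ref{thm:nofunext}(b) uses a copy of $S_3$. We do not know whether transposes can be made unique up to homotopy, keeping the modest types small, when all automorphism groups of realizers are abelian.

\end{document}
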